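\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{Intermediated Implementation:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We revisit the theorem of Li and Xing on a principal who regulates the mix of goods sold by competing intermediaries. It asserts that any incentive compatible and individually rational target arises in some equilibrium, and that it arises in every equilibrium exactly when a condition called (DU) holds. We derive the first assertion from one two-sided inequality, and we prove the necessity of (DU), both in full generality. The sufficiency of (DU) cannot be proved, because it is false whenever the target uses two or more goods. We prove a corrected version: (DU) yields target goods and zero profits, though not target prices, if all agents buy or if a bound on the number of intermediaries is met. We also give a short proof of the companion theorem for private values.

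\bigskip

\noindent Keywords: implementation; quotas; Bertrand competition; adverse selection.\\

\noindent JEL codes: D43, D82, L42.
\end{abstract}

\section{Introduction}\label{sec_intro}
We revisit the problem of a principal who reaches privately informed agents only through competing intermediaries, and who can regulate the goods they sell but not their prices. \citet{lx} propose a \emph{distribution regulation}: each intermediary must sell goods in the target proportions and hand over the target profit. Their main result (Theorem 2 in the arXiv version, to which we refer throughout) makes three claims. It involves a condition, (\ref{eqn_du}), which says that no cyclic exchange of target goods leaves total utility unchanged.
\begin{enumerate}[(A)]
\item Some equilibrium, in which all intermediaries post the target menu, gives agents their target goods at target prices and leaves intermediaries with zero profit.
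\item If (\ref{eqn_du}) fails, then some equilibrium has a different outcome.
\item If (\ref{eqn_du}) holds, then every equilibrium has the outcome in (A).
\end{enumerate}

Our proof of (A) can be told in terms of car dealers. A dealer who wants any business must sell every model. If ties go to his rivals, he must therefore undercut them on every model, and then he serves the whole market. Incentive compatibility implies that a customer leaves her target model only for one with a weakly larger discount. The required mix fixes the average discount, so nobody moves to a strictly larger one. Customers are thus content to buy their target models, and the dealer makes the target sales at less than the target prices.

We also prove (B) as stated. We do not prove (C), which is false. Suppose that half of the customers value a basic and a premium model at 10 and 12, and the other half at 10 and 18. The prices $(5,9)$ and $(4,10)$ sort customers in the same way and raise the same revenue. With costs independent of prices, the two targets lead to the same regulation, so by (A) both are equilibrium outcomes of one game. We show that (C) fails for every target with at least two goods that satisfies (\ref{eqn_du}), and we prove what (\ref{eqn_du}) does deliver.

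\subsection{Related Literature}
\paragraph{Intermediated implementation} The only earlier proof we know of is that of \citet{lx}. For (A), they form a graph of the reassignments caused by a deviation and treat its isolated nodes, cycles and chains separately. Cycles require a lemma on cyclic monotonicity and a further split according to (\ref{eqn_du}), and chains require an induction. Our proof of (A) needs no graph, no induction and no reference to (\ref{eqn_du}).

Our proof of (B) is not shorter than theirs, but it closes a gap. They exchange goods along a cycle and shift all prices until profit is zero. When the exchange is costly, the shifted prices exceed what agents will pay. Their argument for (C) presumes that all agents buy and that competition determines each price, whereas zero profit is a single equation in $|X|$ prices.

\paragraph{Assignments and quotas} Two of our lemmas are versions of classical facts, and we prove both from scratch. Lemma \ref{lem_average} is the observation that competitive prices and efficient assignments can be paired freely (\citealp{ss}; \citealp[Lemma 6]{gs}). Lemma \ref{lem_strict} is a strict, finite form of the theorem of \citet{rochet}. Quota mechanisms are due to \citet{js}. The link between fixed marginal distributions and transfers appears in \citet{rahman}, \citet{ll} and \citet{bk}. For private values we borrow the device of discounting each good in proportion to its margin, used by \citet{mp}. What we add is the reduction of the intermediaries' game to these facts (Lemma \ref{lem_undercut}), the construction behind (B), and the refutation and repair of (C).

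\medskip
Section \ref{sec_model} describes the game, Section \ref{sec_results} states the results, Section \ref{sec_extension} studies participation, and Section \ref{sec_conclusion} closes. Appendix \ref{sec_proofs} proves the three theorems.

\section{Model}\label{sec_model}
\subsection{Setup}
\paragraph{Primitives} The model is that of \citet{lx}. There are $I\geq 2$ intermediaries and a unit mass of agents. Each type $\theta$ in a finite set $\Theta$ has mass $P(\theta)>0$. Selling good $x\in X$ at price $y\in\mathbb R$ to type $\theta$ gives the agent $v(x,\theta)-y$ and the seller $\pi(x,y,\theta)$, which is continuous and strictly increasing in $y$. An agent buys at most one bundle $(x,y)$. He may instead stay out and consume the null bundle $\mathbf 0$, worth zero.

\paragraph{Target social choice rule} The target $(\hat x,\hat y)$ assigns a bundle to each type, and $X=\hat x(\Theta)$. It is incentive compatible and individually rational (IC-IR): each type weakly prefers his bundle to those of the other types and to $\mathbf 0$. Types with the same good $x$ then pay the same price, written $\hat y(x)$. Let $q(x)>0$ be their total mass, and put
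\[
\hat\pi(x)=\mathbb E\left[\pi(x,\hat y(x),\theta)\mid \hat x(\theta)=x\right].
\]

\paragraph{Intermediated implementation} Given a policy, intermediaries simultaneously post menus of bundles, agents choose, and fees are paid. An \emph{equilibrium} is a sub-game perfect equilibrium in which, as in \citet{lx}, intermediaries do not randomize.

\begin{defn}
An equilibrium \emph{achieves intermediated implementation} if, on its path, every agent gets his target good at its target price and every intermediary has zero profit net of fees.
\end{defn}

\paragraph{Conventions} A menu has a lowest price for each good it lists, so that optimal choices exist. Agents of one type may break ties differently, and sets of agents of mass zero are ignored. An intermediary without sales earns zero. The set $X$ may or may not contain the null good. If it does, intermediaries can sell that good like any other.

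\subsection{Candidate Policies}
The \emph{per-unit fee schedule} $\hat\psi_{per\text{-}unit}$ charges $\hat\pi(x)$ for each unit of $x$ sold. A vector of sales \emph{meets the quota} if it equals $mq$ for some $m\geq 0$. The \emph{distribution regulation} $\hat\psi_{distr}$ charges the same fees to an intermediary whose sales meet the quota, and $+\infty$ to any other. Values are \emph{private} if $\pi$ does not depend on $\theta$, and \emph{interdependent} otherwise.

\begin{defn}\label{defn_du}
The target satisfies \emph{(\ref{eqn_du})} if, for all $k\geq2$ and all types $\theta_1,\dots,\theta_k$ with distinct target goods, writing $\theta_{k+1}=\theta_1$,
\begin{equation}\label{eqn_du}
\tag{DU}\sum_{j=1}^k v(\hat x(\theta_j),\theta_j)\neq\sum_{j=1}^k v(\hat x(\theta_{j+1}),\theta_j).
\end{equation}
\end{defn}

\subsection{Illustrative Example}
The conflict between (A) and (C) does not depend on tie-breaking or on the treatment of the null bundle.

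\begin{example}\label{exm_prices}
Types $0,3,9$ are equally likely and have target goods $0,1,2$, where $0$ is the null good. Let $v(x,\theta)=\theta x$ and $\pi(x,y,\theta)=y-c(x,\theta)$, for any $c$ with $c(0,\cdot)=0$. By the rearrangement inequality, (\ref{eqn_du}) holds. Two sets of prices give the following utilities from the three goods:
\[
\begin{array}{c|ccc}
\text{prices} & \theta=0 & \theta=3 & \theta=9\\ \hline
(0,1,8) & (0,-1,-8) & (0,2,-2) & (0,8,10)\\
(0,2,7) & (0,-2,-7) & (0,1,-1) & (0,7,11)
\end{array}
\]
Both rows define IC-IR targets with average price $3$. For either target, $\hat\psi_{distr}$ charges $m\left(3-\mathbb E[c(\hat x(\theta),\theta)]\right)$ on sales $mq$ and $+\infty$ on all other sales. The two games are identical, so (A) for the second target contradicts (C) for the first.
\end{example}

\section{Main Results}\label{sec_results}
\subsection{Private Values}\label{sec_private}
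We begin with Theorem 1 of \citet{lx}, making explicit that the null bundle counts among an agent's alternatives. Nothing later depends on it.

\begin{thm}\label{thm_private}
Let values be private and the policy be $\hat\psi_{per\text{-}unit}$. For any IC-IR target,
\begin{enumerate}[(i)]
\item some equilibrium in which all intermediaries post the target menu achieves intermediated implementation;
\item all equilibria achieve it if and only if each type strictly prefers his target bundle to every different bundle among the target bundles and $\mathbf 0$.
\end{enumerate}
\end{thm}

The idea is that discounts proportional to margins move buyers only toward higher margins. One intermediary can therefore capture nearly all the positive margins in the market at once, so there are none in equilibrium.

\subsection{Interdependent Values}\label{sec_interdependent}
From now on the policy is $\hat\psi_{distr}$, and $\pi$ may depend on $\theta$ in any way.

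A \emph{list} is a vector of prices $p\in\mathbb R^X$. We write $z\ll p$ if $z(x)<p(x)$ for every $x$. A \emph{response} to $p$ specifies optimal choices for the agents when only $p$ is on offer, and is recorded by the masses $\mu(\theta,x)$ of type $\theta$ who buy $x$. Its \emph{value} is the seller's net profit. This is
\[
\sum_{\theta,x}\mu(\theta,x)\left[\pi(x,p(x),\theta)-\hat\pi(x)\right]
\]
if sales meet the quota, and $-\infty$ otherwise.

In the \emph{target assignment}, every type $\theta$ buys $\hat x(\theta)$. Let $\Pi(p)$ be the net profit from this assignment at prices $p$. The function $\Pi$ is continuous and strictly increasing in each price, and $\Pi(\hat y)=0$. A list is \emph{supporting} if the target assignment is a response to it, and \emph{strict} if it is the only response. Supporting lists form a convex set that contains $\hat y$, and strict lists form an open set.

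\begin{thm}\label{thm_main}
For any IC-IR target,
\begin{enumerate}[(i)]
\item if $p$ is supporting and $\Pi(p)=0$, in particular if $p=\hat y$, then there is an equilibrium in which all intermediaries post $p$ and earn zero, and all agents buy their target goods;
\item if (\ref{eqn_du}) fails, then in some equilibrium a positive mass of agents do not get their target goods;
\item if (\ref{eqn_du}) holds, then in every equilibrium in which all agents buy, they get their target goods, all intermediaries earn zero, and the prices paid form a supporting list $p$ with $\Pi(p)=0$.
\end{enumerate}
\end{thm}

Part (i) contains (A), and Part (ii) contains (B). Under (\ref{eqn_du}), Parts (i) and (iii) describe exactly the outcomes of equilibria in which all agents buy. The next theorem shows that no restriction on the target, short of a single good, can rescue (C).

\begin{thm}\label{thm_never}
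For any IC-IR target with $|X|\geq2$, some equilibrium does not achieve intermediated implementation.
\end{thm}

\paragraph{Proof sketch} Theorem \ref{thm_main}(i) is the dealer argument of Section \ref{sec_intro}. For the rest, (\ref{eqn_du}) is equivalent to the existence of a strict list. Such a list lets an intermediary undercut without risking the quota, which gives Part (iii) by Bertrand's argument. For Part (ii), take a cheapest list at which some type stays out and the seller makes no loss. Only a strict list can be sure to profit from undercutting it. If no profitable strict list exists, we have an equilibrium with exclusion. If one exists, there is room to vary prices at zero profit, as in Example \ref{exm_prices}. These two cases also give Theorem \ref{thm_never}.

\section{Extensions}\label{sec_extension}
\paragraph{Agents who stay out} The hypothesis that all agents buy cannot simply be deleted from Theorem \ref{thm_main}(iii).

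\begin{example}
Types $1,3$ are equally likely and have target goods $1,2$ at prices $\hat y=(0,2)$. Let $v(x,\theta)=\theta x$, so that (\ref{eqn_du}) holds. Profit is $y-6I$ from type $1$ and $y$ from type $3$. The list $p=(1,4)$ is supporting, with $\Pi(p)=3/2$. In another response to $p$, type $1$ stays out and type $3$ splits evenly between the goods. This meets the quota and has value $V=(6I+3)/4$. Since $V/I>\Pi(p)$, it is an equilibrium outcome by Lemma \ref{lem_undercut} and statement (\ref{eqn_cut}) in the appendix.
\end{example}

\paragraph{Many intermediaries} With the other primitives fixed, enough competition can remove such equilibria and restore an equivalence with (\ref{eqn_du}). Let
\[
B=\max_{x,\theta}\left[\pi(x,v(x,\theta),\theta)-\hat\pi(x)\right].
\]
No agent pays more than his valuation, so $B\geq\Pi(\hat y)=0$ and total net profit never exceeds $B$.

\begin{cor}\label{cor_many}
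Suppose $I\,\Pi(p)>B$ for some supporting list $p$. Then (\ref{eqn_du}) holds if and only if every equilibrium gives all agents their target goods and all intermediaries zero profit.
\end{cor}

\begin{proof}
By Theorem \ref{thm_main}, it suffices to show that under (\ref{eqn_du}) all agents buy in every equilibrium. No intermediary incurs the penalty in equilibrium, so total sales are $mq$. Suppose $m<1$, and let $S$ be the set of goods $x$ offered below $p(x)$. A type whose target good lies in $S$ can do strictly better than at $p$, but only by buying from $S$. Hence $mq(S)\geq q(S)$, and $S$ is empty. Any intermediary can then earn $\Pi(z)$ by posting a strict list $z\ll p$, and Lemma \ref{lem_strict} provides such lists arbitrarily close to $p$. Total profit is thus at least $I\,\Pi(p)>B$, which is impossible.
\end{proof}

The hypothesis holds for all large $I$ as soon as some supporting list has $\Pi>0$, for instance when every type strictly prefers his target bundle to $\mathbf 0$. If there is no such list and $|X|\geq2$, then Lemma \ref{lem_alternative} gives, for every $I$, an equilibrium in which some agents miss their target goods.

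\section{Conclusion}\label{sec_conclusion}
Distribution regulation sustains the target because a deviator must undercut every price, and undercutting every price while meeting the quota leaves the target assignment optimal for agents. Since the regulation constrains only total profit, it leaves individual prices undetermined. We leave open which other regulations of goods, if any, determine those prices under interdependent values.

\appendix
\section{Omitted Proofs}\label{sec_proofs}
An agent's payoff does not depend on what other agents choose. To construct an equilibrium, it therefore suffices to specify optimal choices on the path and after unilateral deviations. Any optimal choices will do elsewhere. Every intermediary earns at least zero in equilibrium, since it can post the empty menu.

\subsection{Proofs of Section \ref{sec_private}}
\begin{proof}[Proof of Theorem \ref{thm_private}]
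The margin $\pi(x,y)-\hat\pi(x)$ has the sign of $y-\hat y(x)$. Nobody can sell above target prices while a rival posts the target menu. So target menus, together with \emph{any} optimal choices by agents, form an equilibrium. This proves (i) and the ``only if'' part of (ii).

Now take any equilibrium. Each traded good $x$ sells at its lowest posted price $p(x)$, with some margin $g(x)$. Let $G\geq0$ be the total profit on the goods with $g(x)>0$. Suppose an intermediary offers only these goods, at prices $p(x)-\epsilon g(x)$. Every former buyer of such a good $x$ now buys from it. He picks a good $x'$ with $g(x')\geq g(x)$, because he weakly preferred $x$ before the discounts. For small $\epsilon>0$, any further sales are also profitable. Letting $\epsilon\to0$ shows that each intermediary earns at least $G$ in equilibrium, while together they earn at most $G$. As $I\geq2$, it follows that $G=0$, all profits are zero, and all trades occur at target prices.

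Assume the strict preferences in (ii). If a positive mass of type $\theta$ missed their target bundle, that type's equilibrium utility would be below its target level. Offering only $\hat x(\theta)$, slightly above its target price, would then earn a positive profit, a contradiction.
\end{proof}

\subsection{Proofs of Section \ref{sec_interdependent}}
\begin{lem}\label{lem_average}
If everyone buys and the quota is met in some response to $z$, then $z$ is supporting. If in addition a strict list exists, that response is the target assignment.
\end{lem}

\begin{proof}
Let $p$ be any supporting list. If an agent of type $\theta$ buys $x$ in the response, then
\[
z(x)-z(\hat x(\theta))\;\leq\; v(x,\theta)-v(\hat x(\theta),\theta)\;\leq\; p(x)-p(\hat x(\theta)).
\]
Both ends average to zero over agents, because $x$ and $\hat x(\theta)$ both have distribution $q$. So both inequalities are equalities. The first says that $\hat x(\theta)$ is also optimal at $z$. The second forces $x=\hat x(\theta)$ when $p$ is strict.
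\end{proof}

\begin{lem}\label{lem_undercut}
Suppose a response to $p$ has value $V\geq0$, and every $z\ll p$ has a response of value at most $V/I$. Then there is an equilibrium in which all intermediaries post $p$, agents make the given response, and each intermediary earns $V/I$.
\end{lem}

\begin{proof}
On the path, divide the buyers of each type and good equally among intermediaries. If a deviator does not strictly undercut $p$ on some good, let all buyers of that good go to a rival. The deviator then sells nothing or misses the quota. Otherwise its lowest prices form a list $z\ll p$, which dominates the rivals' offers. Let agents make a response to $z$ of value at most $V/I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(i)]
Let $p$ be supporting and $z\ll p$. Everyone buys in any response to $z$. Either that response misses the quota and has value $-\infty$, or by Lemma \ref{lem_average} the target assignment is also a response, with value $\Pi(z)<\Pi(p)$. Thus
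\begin{equation}\label{eqn_cut}
\tag{$*$}\text{if $p$ is supporting, every $z\ll p$ has a response of value below $\Pi(p)$.}
\end{equation}
When $\Pi(p)=0$, apply Lemma \ref{lem_undercut} to the target assignment.
\end{proof}

This completes the proof of (A). The remaining results use two more lemmas.

\begin{lem}\label{lem_strict}
A strict list exists if and only if (\ref{eqn_du}) holds. In that case every supporting list $p$ is a limit of strict lists $z\ll p$.
\end{lem}

\begin{proof}
Fix a supporting list $p$. For $x\neq x'$, draw an arrow $x\to x'$ if some type with target good $x$ is indifferent between the two goods at $p$. In Definition \ref{defn_du}, the left side minus the right side is the sum of the utility losses at $p$ when each $\theta_j$ switches to $\hat x(\theta_{j+1})$, since prices cancel. These losses are nonnegative, so (\ref{eqn_du}) holds exactly when the arrows form no directed cycle.

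A strict list has no arrows, so its existence implies (\ref{eqn_du}). Conversely, if there is no cycle, choose $r:X\to\{1,\dots,|X|\}$ that strictly decreases along arrows. The list $p-\epsilon r$ breaks every tie, including ties with staying out, in favor of the target good. It is therefore strict for all small $\epsilon>0$.
\end{proof}

\begin{lem}\label{lem_alternative}
Let $|X|\geq2$. Either there is an equilibrium in which a positive mass of agents do not get their target goods, or there is a strict list $z$ with $\Pi(z)>0$.
\end{lem}

\begin{proof}
Let $F$ be the set of lists having a response of nonnegative value in which some type stays out entirely. It contains all lists so high that nobody buys. It is bounded below, since $p(x)\geq\min_\theta v(x,\theta)$ for $p\in F$. It is also closed. Indeed, given a convergent sequence in $F$, pass to a subsequence along which the same type stays out and the masses $\mu$ converge. Optimality, the quota and nonnegative value all hold in the limit. So some $p\in F$ minimizes $\sum_x p(x)$.

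If every $z\ll p$ has a response of value at most zero, Lemma \ref{lem_undercut} gives an equilibrium with total sales $mq$ for some $m<1$. At least one good is not null, and some agents for whom it is the target go without it.

Otherwise, for some $z\ll p$, all responses have positive value and hence meet the quota. No type has two optimal choices at $z$. For moving that type from one choice to the other would change sales by a nonzero vector with at most one positive and at most one negative entry, and no such vector is a multiple of $q$. So the response to $z$ is unique, and everyone buys in it because $z\notin F$. By Lemma \ref{lem_average}, $z$ is supporting. Its unique response is therefore the target assignment, so $z$ is strict and $\Pi(z)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(ii)]
If (\ref{eqn_du}) fails, then $|X|\geq2$, and by Lemma \ref{lem_strict} no list is strict. Apply Lemma \ref{lem_alternative}.
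\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}(iii)]
Each intermediary meets the quota and all agents buy, so total sales are $q$. Every good thus trades, at its lowest posted price $p(x)$, and agents' choices form a response to $p$. By Lemmas \ref{lem_average} and \ref{lem_strict}, $p$ is supporting and this response is the target assignment. Profits therefore sum to $\Pi(p)$.

An intermediary that posts a strict list $z\ll p$ takes the whole market and earns $\Pi(z)$. By Lemma \ref{lem_strict} and continuity, each intermediary earns at least $\Pi(p)$ in equilibrium. Two or more nonnegative numbers that are each at least their sum are all zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_never}]
By Lemma \ref{lem_alternative}, we may assume that some strict list $z$ has $\Pi(z)>0$. Such lists form an open set and $|X|\geq2$, so we may choose $z$ with $z-\hat y$ not constant across goods. The list $\hat y-1$, which cuts every target price by one, is supporting and has $\Pi<0$. The segment from $\hat y-1$ to $z$ consists of supporting lists and does not pass through $\hat y$. By continuity it contains a list $p\neq\hat y$ with $\Pi(p)=0$. In the equilibrium given by Theorem \ref{thm_main}(i), a positive mass of agents pay a price other than their target price.
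\end{proof}

\end{document}
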